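\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title{Entropy of Reeb flows on Anosov contact 3-manifolds\\ without holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alves proved that if one Reeb flow of a closed contact 3-manifold is Anosov, then all of its Reeb flows have positive topological entropy. We give a short proof, with the optimal constant, from the finite-dimensional saddle point theorem and the Margulis measures. A separate ping-pong argument recovers his statement on the growth of cylindrical contact homology. Neither argument uses holomorphic curves or the counting theorem of Barthelm\'e and Fenley.
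\end{abstract}

\section{Introduction}

In this paper we give an elementary proof of the theorem of Alves \cite{A} that a single Anosov Reeb flow on a closed contact 3-manifold forces all the others to have positive topological entropy. For unit cotangent bundles of hyperbolic surfaces this had been shown by Macarini and Schlenk \cite{MS}. The general theorem also covers the examples of Foulon and Hasselblatt \cite{FH} on hyperbolic 3-manifolds.

The proof in \cite{A} has two deep ingredients. Cylindrical contact homology and neck stretching, as developed in \cite{A1}, carry closed orbits from the Anosov flow to any other Reeb flow. The theorem of Barthelm\'e and Fenley \cite{BF}, which goes through the geometric decomposition of the manifold, shows that these orbits lie in exponentially many free homotopy classes.

More recently, Cristofaro-Gardiner and Edtmair \cite{CE} constructed Birkhoff sections for all Reeb flows in dimension three and deduced positive entropy whenever the manifold is not a graph manifold. Geiges, Hedicke and Sa\u{g}lam \cite{GHS} extended this to graph manifolds under a condition on the Euler class. That condition fails when the Euler class vanishes, as it does for transversely orientable Anosov Reeb flows, so these results do not contain Alves' theorem.

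\subsection{Basic notions}

\subsubsection{Contact geometry and Reeb flows}

Throughout, $M$ is a closed connected 3-manifold and $\alpha_0$ is a smooth contact form on $M$, with Reeb vector field $X_0$ and Reeb flow $\phi$. A function $H$ determines a contact vector field $X_H$ by
\begin{equation}\label{eq:XH}
\alpha_0(X_H)=H,\qquad i_{X_H}d\alpha_0=dH(X_0)\,\alpha_0-dH .
\end{equation}
The other contact forms for $\ker\alpha_0$ are, up to sign, the forms $f\alpha_0$ with $f>0$. The Reeb vector field of $f\alpha_0$ is $X_{1/f}$. In coordinates where $\alpha_0=dz-p\,dq$, the trajectories of $X_H$ solve
\begin{equation}\label{eq:ham}
\dot q=-H_p,\qquad \dot p=H_q+pH_z,\qquad \dot z=H-pH_p .
\end{equation}

\subsubsection{Dynamical systems}

We assume that $\phi$ is Anosov, with splitting $TM=\R X_0\oplus E^s\oplus E^u$. It is \emph{transversely orientable} if $E^s$ and $E^u$ are trivial bundles. We write $W^s,W^u$ for the strong leaves, $W^{cs},W^{cu}$ for the weak leaves, and $W^u(A)$ for the union of the strong unstable leaves meeting a set $A$, and likewise $W^s(A)$. Since $\phi$ preserves $\alpha_0$, the strong leaves are tangent to $\ker\alpha_0$. A contact Anosov flow is topologically mixing and has dense periodic orbits \cite[Chapter 18]{KH}. Its topological entropy $h=\htop(\phi)$ is positive.

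Fix a Riemannian metric on $M$. A set $E\subset M$ is \emph{$(T,\epsilon)$-spanning} for a flow if every orbit stays within $\epsilon$ of the orbit of some point of $E$ during the time $[0,T]$. For each $\epsilon>0$, the topological entropy is at least the exponential growth rate in $T$ of the least cardinality of such a set.

\subsection{Main results}

\begin{theorem}\label{thm:entropy}
Suppose that the Reeb flow $\phi$ of $\alpha_0$ is Anosov. For every $C^2$ function $f>0$ on $M$, the Reeb flow $\psi$ of $f\alpha_0$ satisfies
\[
\htop(\psi)\ \ge\ \frac{\htop(\phi)}{\max f}\ >\ 0 .
\]
\end{theorem}

No orientability or non-degeneracy is assumed, and equality holds for constant $f$. This constant can also be extracted from \cite{A} and \cite{BF}. What is new here is the proof.

We replace closed orbits by chords between stable and unstable leaves. For any point $x$, the universal cover of $M$ is an open subset of standard contact $\R^3$ in which $W^u(x)$ and $W^s(x)$ lie along two coordinate axes. A saddle point then gives an orbit of $\psi$ that goes in time $T$ from $W^u(x)$ to $W^s(\phi^\tau x)$, for some $\tau\ge T/\max f$. The points $x$ served by the orbits in one homotopy class of paths have Bowen--Margulis measure $O(e^{-hT/\max f})$. Hence exponentially many classes occur.

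The main theorem of \cite{A} also contains a statement about contact homology, from which the entropy bound is deduced there. Our proof of Theorem \ref{thm:entropy} does not need it, but it too has a short proof. The terminology is recalled in Definition \ref{def:growth}.

\begin{theorem}\label{thm:growth}
Suppose that $\phi$ is Anosov and transversely orientable. There is $a\in(0,h]$ such that, for all large $T$, at least $e^{aT}$ primitive free homotopy classes contain a closed orbit of $\phi$ of period at most $T$. The cylindrical contact homology of $\alpha_0$ has weak exponential homotopical growth with weight $a$.
\end{theorem}

Together, Theorems \ref{thm:entropy} and \ref{thm:growth} contain \cite[Theorem 2 and Corollary 1]{A}. The first assertion of Theorem \ref{thm:growth} also follows from \cite{BF}, which treats all Anosov flows on 3-manifolds and finds the exact rate. We prove only that the rate is positive.

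Several of our tools are borrowed. Entropy was derived from Reeb chords, by Floer-theoretic methods, in \cite{MS,A2}. Proposition \ref{prop:chord} is a statement of a familiar kind; compare the results on positive Legendrian isotopies in \cite{CN,CFP} and on interlinking in \cite{EP}. We prove it by Chaperon's broken geodesic method \cite{Cha} (see \cite{Che} for Legendrian generating families), applied to a discrete Herglotz action like that of \cite{VBS}. The last step of Section \ref{sec:entropy} is the classical argument of Manning \cite{Man}. Proposition \ref{prop:rect} is inspired by Thurston's extended convergence groups \cite{Th}. The parity argument that ends the paper is that of \cite{V,A}.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:tools} constructs the coordinates and the chords, and proves the measure estimate. Section \ref{sec:entropy} proves Theorem \ref{thm:entropy}. Section \ref{sec:growth} proves Theorem \ref{thm:growth} and is independent of the chord argument.

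\section{Chords and measures on the universal cover}\label{sec:tools}

From now on we work on the universal cover $\Mt$, with deck group $\Gamma$, and use the same symbols for lifted objects. Fix a compact set $D\subset\Mt$ with $\Gamma D=\Mt$.

\subsection{Global Darboux coordinates}

The following holds for every Anosov flow on a closed 3-manifold.

\begin{theorem*}[Barbot \cite{Ba1}, Fenley \cite{Fe}]
The lifted flow is a free and proper action of $\R$, and its orbit space $\Orb$ is diffeomorphic to $\R^2$. The weak foliations project to two transverse foliations of $\Orb$. Their leaves are properly embedded lines, and a stable and an unstable leaf meet at most once.
\end{theorem*}

Thus $\Mt\to\Orb$ is a principal $\R$-bundle with connection form $\alpha_0$. The strong leaves are the horizontal lifts of the lines just described, so each projects bijectively onto its line. In particular:
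\begin{itemize}
\item[(U)] In $\Mt$, a strong unstable leaf meets a weak stable leaf at most once, and a strong stable leaf meets a weak unstable leaf at most once.
\end{itemize}

\begin{proposition}\label{prop:chart}
For every $x\in\Mt$ there are an open set $U\subset\R^2$ containing $0$ and a diffeomorphism $(q,p,z)\colon\Mt\to U\times\R$ such that
\[
\alpha_0=dz-p\,dq,\qquad W^u(x)=\{p=z=0\},\qquad W^s(\phi^\tau x)=\{q=0,\ z=\tau\}\quad(\tau\in\R).
\]
\end{proposition}

\begin{proof}
The projections of $W^u(x)$ and $W^s(x)$ are smooth, properly embedded lines that cross once, transversally. By the smooth Schoenflies theorem there are global coordinates $(q,y)$ on $\Orb$ in which they are the axes $\{y=0\}$ and $\{q=0\}$. The form $d\alpha_0$ descends to an area form $\rho\,dq\wedge dy$, and after changing the sign of $y$ if necessary we have $\rho>0$. Put $p=\int_0^y\rho(q,y')\,dy'$. Then $(q,p)$ maps $\Orb$ diffeomorphically onto an open set $U$, the two lines are $\{p=0\}$ and $\{q=0\}$, and $d\alpha_0=dq\wedge dp$.

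The form $\alpha_0+p\,dq$ on $\Mt$ is closed, so it equals $dz$ for a function $z$ with $z(x)=0$. Since $z\circ\phi^t=z+t$, the map $(q,p,z)$ is a diffeomorphism onto $U\times\R$. Both $\alpha_0$ and $p\,dq$ vanish along $W^u(x)$ and along $W^s(\phi^\tau x)$, so $z$ is constant on each of them.
\end{proof}

\subsection{A chord from a saddle point}

We use the saddle point theorem \cite[Theorem 4.6]{R} in the following form. Let $F$ be a $C^1$ function on a finite-dimensional space $E^+\oplus E^-$, with $E^-\neq0$. Suppose that $dF$ is a proper map, that $F\ge\beta$ on $E^+$, and that $F\to-\infty$ at infinity in $E^-$. Then $F$ has a critical value that is at least $\beta$.

\begin{proposition}\label{prop:chord}
Let $H\colon\R^3\to[c,\infty)$ be a $C^2$ function that is constant outside a compact set. For every $T>0$, the system \eqref{eq:ham} has a solution on $[0,T]$ with
\[
p(0)=z(0)=0,\qquad q(T)=0,\qquad z(T)\ge cT .
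\]
\end{proposition}

\begin{proof}
Let $B=\sup|dH|$, and let $\delta=T/N$ with $N$ so large that $\delta B\le\frac12$. Given $(q_k,p_k)_{0\le k<N}\in\R^{2N}$, put $q_N=p_{-1}=z_0=0$ and
\[
z_{k+1}=z_k+p_k(q_{k+1}-q_k)+\delta H^k,
\]
where the superscript $k$ denotes evaluation at $(q_k,p_k,z_k)$. Consider $F=z_N$ as a function on $\R^{2N}$. With $\lambda_k=\prod_{k<j<N}(1+\delta H_z^j)\ge2^{-N}$, the chain rule gives
\begin{equation}\label{eq:dF}
\frac{\partial F}{\partial p_k}=\lambda_k\big(q_{k+1}-q_k+\delta H^k_p\big),\qquad
\frac{\partial F}{\partial q_k}=\lambda_k\big((1+\delta H_z^k)\,p_{k-1}-p_k+\delta H_q^k\big).
\end{equation}
A bound on $dF$ therefore bounds $q_{N-1},\dots,q_0$ and $p_0,\dots,p_{N-1}$ in turn. So $dF$ is proper.

In the linear coordinates $p_k$ and $v_k=q_{k+1}-q_k$ we have $F=p\cdot v+\delta\sum_k H^k$, and the last term lies in $[cT,T\max H]$. Hence $F\ge cT$ on $\{v=p\}$, and $F\to-\infty$ at infinity in $\{v=-p\}$. The saddle point theorem gives a critical point with $z_N\ge cT$. By \eqref{eq:dF}, it satisfies
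\[
q_{k+1}-q_k=-\delta H_p^k,\qquad p_k-p_{k-1}=\delta(H_q^k+p_{k-1}H_z^k),\qquad z_{k+1}-z_k=\delta(H^k-p_kH_p^k).
\]

The second equation gives $1+|p_k|\le(1+\delta B)^N\le e^{BT}$. So all three increments are $O(\delta)$, uniformly in $N$, and the points $\gamma_k=(q_k,p_{k-1},z_k)$ remain bounded. They satisfy $\gamma_{k+1}-\gamma_k=\delta X_H(\gamma_k)+O(\delta^2)$, start at $(q_0,0,0)$, and end at $(0,p_{N-1},z_N)$. By the Arzel\`a--Ascoli theorem, a subsequence of these Euler polygons converges, as $N\to\infty$, to the required solution.
\end{proof}

\subsection{The Margulis measures}

\begin{theorem*}[Margulis \cite{Mar}; see {\cite[Section 20.5]{KH}}]
Let $\phi$ be a topologically mixing Anosov flow of entropy $h$. There are locally finite Borel measures $\mu^u$, $\mu^{cu}$, $\mu^{cs}$ on the leaves of $W^u$, $W^{cu}$, $W^{cs}$, and a probability measure $m$ on $M$, with the following properties.
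\begin{itemize}
\item[\rm(M1)] Holonomy along $W^s$ preserves $\mu^{cu}$, and holonomy along $W^u$ preserves $\mu^{cs}$.
\item[\rm(M2)] In the coordinates $(x,t)\mapsto\phi^tx$, with $x$ in a strong unstable leaf, $d\mu^{cu}=e^{ht}\,d\mu^u(x)\,dt$.
\item[\rm(M3)] Locally, $m(A)=\int\mu^u\big(A\cap W^u_{\rm loc}(y)\big)\,d\mu^{cs}(y)$, where $y$ runs over a local weak stable leaf.
\end{itemize}
\end{theorem*}

We lift these to $\Gamma$-invariant measures on $\Mt$. By (U), the holonomies in (M1) are single-valued and injective on whole leaves of $\Mt$. Cutting into countably many local pieces, we see that they preserve the measures globally. For the same reason, (M3) holds with entire leaves $W^u(y)$, for any Borel set $A\subset W^u(\Sigma)$ with $\Sigma$ a Borel subset of a weak stable leaf.

For $g\in\Gamma$ and $s\in\R$, define the $\sigma$-compact set
\[
A_s(g)=\big\{x\in\Mt:\ W^u(x)\text{ meets }D,\text{ and }W^s(\phi^\tau x)\text{ meets }gD\text{ for some }\tau\ge s\big\}.
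\]

\begin{proposition}\label{prop:measure}
There is a constant $C$, independent of $g$ and $s$, such that $m(A_s(g))\le Ce^{-hs}$.
\end{proposition}

\begin{proof}
By transversality and compactness, $D\subset W^u(\Sigma)$ and $\phi^{[0,1]}D\subset W^s(\Sigma')$, where $\Sigma$ and $\Sigma'$ are finite unions of compact pieces of weak stable and weak unstable leaves, respectively.

Fix $y\in\Mt$ and put $Z=W^{cu}(y)\cap W^s(g\Sigma')$. By (U) and (M1), we have $\mu^{cu}(Z)\le\mu^{cu}(g\Sigma')=\mu^{cu}(\Sigma')$. On the other hand, for each $x\in A_s(g)\cap W^u(y)$ the set $Z$ contains a segment $\phi^{[\tau,\tau+1]}x$ with $\tau\ge s$. So (M2) gives
\[
e^{hs}\,\mu^u\big(A_s(g)\cap W^u(y)\big)\le\mu^{cu}(Z)\le\mu^{cu}(\Sigma').
\]
Since $A_s(g)\subset W^u(\Sigma)$, integrating over $y\in\Sigma$ proves the claim with $C=\mu^{cs}(\Sigma)\,\mu^{cu}(\Sigma')$.
\end{proof}

\section{Growth of orbit segments and the lower bound for $\htop$}\label{sec:entropy}

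\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Put $H=1/f$ and $c=\min H=1/\max f$, so that $\psi$ is the flow of $X_H$. Fix $T>0$, write $A(g)=A_{cT}(g)$, and let
\[
S_T=\{g\in\Gamma:\ \psi^T(D)\cap gD\ne\emptyset\}.
\]
For a finite set $S\subset\Gamma$, let $n_S(x)$ be the number of pairs $(k,g)\in\Gamma\times S$ with $x\in kA(g)$. This function is $\Gamma$-invariant, so it descends to $M$. By Proposition \ref{prop:measure},
\begin{equation}\label{eq:int}
\int_M n_S\,dm=\sum_{g\in S}m(A(g))\le Ce^{-hcT}\,\#S .
\end{equation}

\medskip\noindent\textbf{Step 1:} \emph{Chords for truncated Hamiltonians.}
Choose smooth, compactly supported functions $\chi_j\colon\Mt\to[0,1]$ with $|d\chi_j|\le1$, equal to $1$ on the ball of radius $j$ about a base point. Put $H_j=c+\chi_j(H-c)\ge c$. The functions $H_j$ and their differentials are uniformly bounded, so by \eqref{eq:XH} we have $|X_{H_j}|\le V$ for a constant $V$ independent of $j$.

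Let $x\in\Mt$. Use Proposition \ref{prop:chart} to identify $\Mt$ with $U\times\R$, extend $H_j$ by $c$ to $\R^3$, and apply Proposition \ref{prop:chord}. The complement of $U\times\R$ consists of vertical trajectories. A solution lying there would have $q=p=0$, which is impossible because $0\in U$. We thus obtain a trajectory $\gamma_j\colon[0,T]\to\Mt$ of $X_{H_j}$ from $W^u(x)$ to $W^s(\phi^\tau x)$, for some $\tau\ge cT$.

Choose $k_j,g_j\in\Gamma$ with $\gamma_j(0)\in k_jD$ and $\gamma_j(T)\in k_jg_jD$. Then $x\in k_jA(g_j)$. As $\gamma_j$ has length at most $VT$, the element $g_j$ lies in the finite set $R=\{g:\operatorname{dist}(D,gD)\le VT\}$.

\medskip\noindent\textbf{Step 2:} \emph{Removing the truncation.}
By \eqref{eq:int}, $n_R(x)<\infty$ for almost every $x$. For such an $x$ the sequence $k_j$ takes finitely many values, so all the $\gamma_j$ lie in one compact set. For large $j$ we have $H_j=H$ near that set. Then $\gamma_j$ is an orbit of $\psi$, and $g_j\in S_T$. Hence $n_{S_T}\ge1$ almost everywhere, and \eqref{eq:int} gives
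\begin{equation}\label{eq:ST}
\#S_T\ge C^{-1}e^{hcT}.
\end{equation}

\medskip\noindent\textbf{Step 3:} \emph{Passing to entropy.}
Choose $\epsilon>0$ such that distinct points of any $\Gamma$-orbit are more than $2\epsilon$ apart. Let $D'$ be the closed $\epsilon$-neighbourhood of $D$, and let $b$ bound the number of points of a $\Gamma$-orbit in $D'$. Let $E\subset M$ be $(T,\epsilon)$-spanning for $\psi$.

Given $g\in S_T$, pick $y\in D$ with $\psi^Ty\in gD$. The orbit of some $e\in E$ stays within $\epsilon$ of the projected orbit of $y$ during $[0,T]$. By continuity and the choice of $\epsilon$, the orbit of one lift $\tilde e$ stays within $\epsilon$ of that of $y$. So $\tilde e\in D'$ and $\psi^T\tilde e\in gD'$. Each $e$ has at most $b$ lifts in $D'$, and each lift accounts for at most $b$ elements $g$. Therefore $\#S_T\le b^2\,\#E$. Since $C$, $b$ and $\epsilon$ do not depend on $T$, inequality \eqref{eq:ST} yields $\htop(\psi)\ge hc$.
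\end{proof}

\section{Growth of free homotopy classes and of contact homology}\label{sec:growth}

In this section $\phi$ is transversely orientable. We begin with the notion of growth used in \cite{A}. Suppose that no closed Reeb orbit is contractible, and let $\rho$ be a free homotopy class whose Reeb orbits are all simple and non-degenerate. The cylindrical contact homology in $\rho$ is the homology of a complex over $\mathbb Q$ generated by these orbits. All we need to know about the differential is that it reverses the parity of the Conley--Zehnder index.

\begin{definition}\label{def:growth}
Let $N(T)$ count the classes $\rho$ as above whose homology has a non-zero element represented by orbits of period at most $T$. The homology has \emph{weak exponential homotopical growth with weight $a$} if $N(T_n)\ge e^{aT_n+b}$ for some $b\in\R$ and some sequence $T_n\to\infty$.
\end{definition}

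We use the standard model of the orbit space of a contact Anosov flow; see \cite[Section 2]{BM} for a summary.

\begin{theorem*}[Barbot \cite{Ba1,Ba2}, Fenley \cite{Fe}]
The orbit space $\Orb$ is homeomorphic to the strip $\{(x,y):x<y<x+1\}$, with unstable leaves vertical and stable leaves horizontal. The group $\Gamma$ acts by $g(x,y)=(gx,gy)$, through increasing homeomorphisms of $\R$ that commute with $x\mapsto x+1$.
\end{theorem*}

So $G=\Gamma\times\Z$ acts on $\Orb$, with $\Z$ acting by diagonal translations. By a \emph{rectangle} we mean a product $I\times J\subset\Orb$ of non-degenerate compact intervals.

A point $o=(x,y)$ has non-trivial stabilizer in $\Gamma$ exactly when it lies over a closed orbit. The stabilizer is then generated by the element $r_o$ that advances the orbit by its least period, and the conjugacy class of $r_o$ is the free homotopy class of the closed orbit. By hyperbolicity, $r_o$ contracts the unstable leaf of $o$ and $r_o^{-1}$ contracts the stable leaf. That is,
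\begin{equation}\label{eq:ns}
r_o^{n}\to y\ \text{ on }(x,x+1),\qquad r_o^{-n}\to x\ \text{ on }(y-1,y)\qquad(n\to+\infty),
\end{equation}
locally uniformly. Hence the fixed points in $\R$ of any positive power of $r_o$ are the repelling points $x+\Z$ and the attracting points $y+\Z$. This has three consequences.
\begin{itemize}
\item[(a)] A non-trivial element of $\Gamma$ fixes at most one point of a rectangle. Indeed, if it fixes $(x,y)\in I\times J$, then $I\subset(y-1,y)$ and $J\subset(x,x+1)$.
\item[(b)] If $r_o=kr_{o'}k^{-1}=r_{ko'}$, then $ko'\in o+\Z(1,1)$. In particular $o\in Go'$.
\item[(c)] The element $r_o$ is primitive (a result of Fenley \cite{Fe2}). Indeed, a root of $r_o$ is increasing, so it fixes $x$ and $y$ and lies in $\langle r_o\rangle$.
\end{itemize}

\begin{proposition}\label{prop:rect}
There are a rectangle $Q$ and a compact set $K\subset\Orb$ such that, for every $\theta\in G$, some $\Gamma$-translate of $\theta Q$ lies in $K$.
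\end{proposition}

\begin{proof}
A rectangle $R=[x_1,x_2]\times[y_1,y_2]$ has a dual $R^*=[x_2,y_1]\times[y_2,x_1+1]$, and duality commutes with $G$. We first find $K$ such that, for every $R$, either $R$ or $R^*$ has a $\Gamma$-translate in $K$.

Lift the corners $(x_2,y_1)$ and $(x_2,y_2)$ to points on one strong unstable leaf. Flow until their distance in the leaf is $1$, and apply an element of $\Gamma$ that moves the first point into $D$. Such pairs of points form a compact set. So after this translation we have $|x_2|\le B$, and
\[
y_1-x_2,\qquad y_2-y_1,\qquad x_2+1-y_2
\]
are all at least $2\epsilon$, for constants $B,\epsilon>0$ independent of $R$. The third quantity is the sum of $x_1+1-y_2$ and $x_2-x_1$. If the first summand is at least $\epsilon$, then $R$ lies in
\[
K=\{(x,y):\ |x|\le B+1,\ \epsilon\le y-x\le1-\epsilon\}.
\]
If the second is at least $\epsilon$, then $R^*$ lies in $K$.

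By transitivity, some point $o=(x,y)$ has a dense $\Gamma$-orbit. Choose $k\in\Gamma$ with $ko\in(x,y)\times(y,x+1)$. A small rectangle $Q$ around $o$ then satisfies $kQ\subset Q^*$. For every $\theta\in G$, the dual $(\theta Q)^*$ contains $\theta kQ$, which is a $\Gamma$-translate of $\theta Q$. So in both cases $\theta Q$ has a $\Gamma$-translate in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $Q=I\times J$ and $K$ be as in Proposition \ref{prop:rect}, and fix a continuous section $\sigma\colon\Orb\to\Mt$.

\medskip\noindent\textbf{Step 1:} \emph{Closed orbits from words.}
Choose two periodic points in the interior of $Q$ with different second coordinates. By \eqref{eq:ns}, high powers $g_0,g_1$ of the corresponding elements $r_o$ satisfy
\[
g_i^{-1}I\subset I,\qquad g_iJ\subset J,\qquad g_0J\cap g_1J=\emptyset .
\]
A word $w=g_{i_1}\cdots g_{i_n}$ has $w^{-1}I\subset I$ and $wJ\subsetneq J$. It is therefore non-trivial in $\Gamma$ and fixes a point $o_w\in Q$, which is unique by (a). Different words of length $n$ have disjoint intervals $wJ$, hence different points $o_w$. For $0\le k\le n$, the point
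\[
p_k(w)=(g_{i_1}\cdots g_{i_k})^{-1}o_w=g_{i_{k+1}}\cdots g_{i_n}o_w
\]
lies in $Q$: the first expression puts its first coordinate in $I$, and the second puts its second coordinate in $J$. It is the fixed point of the $k$-th cyclic rotation of $w$, and $g_{i_k}p_k(w)=p_{k-1}(w)$. If $w$ contains both letters, consecutive rotations differ, so $p_{k-1}(w)\ne p_k(w)$.

Write $g_i\sigma(o)=\phi^{t_i(o)}\sigma(g_io)$, and let $C_1$ bound the continuous functions $|t_0|,|t_1|$ on $Q$. Applying this at $p_n(w),\dots,p_1(w)$ gives $w\sigma(o_w)=\phi^t\sigma(o_w)$ with $0<|t|\le C_1n$. So the closed orbit under $o_w$ has period at most $C_1n$.

Each point $o\in K\cap\Gamma o_w$ gives a lift $\phi^{[0,1]}\sigma(o)$ of a piece of this closed orbit. These lifts are disjoint and lie in the compact set $\phi^{[0,1]}\sigma(K)$, which projects to $M$ with bounded multiplicity. Comparing lengths gives
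\begin{equation}\label{eq:P}
\#(K\cap\Gamma o_w)\le C_2n,
\end{equation}
with $C_2$ independent of $w$.

\medskip\noindent\textbf{Step 2:} \emph{Few words give the same class.}
Consider the $2^{n-4}$ words of length $n$ that begin with $g_0g_0g_1g_1$, and fix one of them, $w$. Let $v$ be such a word whose closed orbit is freely homotopic to that of $w$. By (b) and Proposition \ref{prop:rect}, there is $\theta_v\in G$ with $\theta_vo_v\in\Gamma o_w$ and $\theta_vQ\subset K$. Since $\Gamma$ is normal in $G$, the five points
\[
\theta_vp_0(v),\ \dots,\ \theta_vp_4(v)
\]
lie in $K\cap\Gamma o_w$. We claim that this ordered list determines $v$.

If $v'$ gives the same list, then $\theta=\theta_{v'}^{-1}\theta_v$ sends $p_k(v)$ to $p_k(v')$ for $0\le k\le4$. The elements $\theta g_0\theta^{-1}$ and $g_0$ of $\Gamma$ then agree at the two distinct points $p_1(v'),p_2(v')$ of $Q$, so they are equal by (a). In the same way, using $p_3(v')$ and $p_4(v')$, we get $\theta g_1\theta^{-1}=g_1$. Thus $\theta$ commutes with $v$, so $v$ fixes $\theta o_v=o_{v'}$. By (a) again, $o_{v'}=o_v$, and hence $v'=v$.

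By \eqref{eq:P}, at most $(C_2n)^5$ of our words give the same class. So at least $2^{n-4}(C_2n)^{-5}$ classes contain a closed orbit of period at most $C_1n$, and they are primitive by (c). This proves the first assertion for any positive $a<\min\{h,(\log2)/C_1\}$.

\medskip\noindent\textbf{Step 3:} \emph{Contact homology.}
The lifted flow has no closed orbits, so no closed orbit of $\phi$ is contractible. The orbits in a primitive class are simple. All closed orbits are hyperbolic, and their eigenvalues are positive because $E^s$ and $E^u$ are trivial. They are therefore non-degenerate and have even Conley--Zehnder index. So the differential vanishes in every primitive class, and each orbit represents a non-zero element of the homology. Every class found in Step 2 is thus counted by $N(T)$, and $N(T)\ge e^{aT}$ for all large $T$.
\end{proof}

\end{document}
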